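\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\zd}{{\mathbb Z^d}}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\tilde{\mathfrak X}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\tkap}{\mathop{\widetilde{\mathrm{cap}}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nr}[1]{\langle #1\rangle}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{L\'evy processes having the same\\ unavoidable sets}
\author{Claude}
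\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is unavoidable for a L\'evy process if it is hit almost surely from every starting point.
We prove that two L\'evy processes on $\reald$ having Green functions, or two arbitrary transient
random walks on $\zd$, have the same unavoidable sets if and only if their Green functions are
comparable outside an avoidable set and their capacities are locally comparable. Similarly, two
L\'evy processes which do not return to their starting point have the same fine topology if and only if
their potential measures are comparable on a fine neighborhood of the origin. No symmetry, scaling
or Harnack inequality is assumed.

We then determine, in terms of the characteristic exponent and the L\'evy measure, all processes which obey
Wiener's tests for a given radial kernel with weak scaling, for instance a Riesz kernel. In particular,
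a transient random walk on $\zd$, $d\ge3$, has the same recurrent sets as simple random walk only if it
has mean zero and finite variance. This is the converse of a theorem of Spitzer and Uchiyama.
\end{abstract}

\section{Introduction and main results}

Let $E$ be $\reald$ or $\zd$, $d\ge 1$, equipped with Lebesgue or counting measure $dx$, and let
$\X=(X_t,P^x)$ be a L\'evy process on $E$. On $\zd$ this means a random walk with exponential holding times,
and we always assume that its steps generate the group $\zd$. Given $\lambda\ge0$, the potential measure is
\[
   U:=\int_0^\infty e^{-\lambda t}P^0[X_t\in\cdot\,]\,dt .
\]
We take $\lambda=0$ unless stated otherwise. We say that $\X$ \emph{has a Green function} $G$ if, for $\lambda=0$,
$U=G\,dx$ with $G$ locally integrable. On $\zd$ this just means that $\X$ is transient.
The associated capacity is denoted by $\kap$ (see Section~\ref{pot}).

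All sets are Borel sets, $|A|$ is the measure of $A$, $B(x,r)$ is an open ball in $E$, and $B_r:=B(0,r)$.
We write $u\lesssim v$ if $u\le Cv$ for some constant $C$, and $u\approx v$ if $u\lesssim v\lesssim u$.
Let $T_A:=\inf\{t\ge0\colon X_t\in A\}$. A set $A$ is \emph{unavoidable} if $P^x[T_A<\infty]=1$ for all $x\in E$,
and \emph{avoidable} if not. For random walks, unavoidable sets are also called recurrent or massive.
A set $A\subset\reald\setminus\{0\}$ is \emph{thin at}~$0$ if $T_A>0$ $P^0$-almost surely. The complements of these sets
form a base of neighborhoods of $0$ for the \emph{fine topology}, which is translation invariant. To know the fine topology
is to know the regular boundary points of all sets.

Tests for unavoidability or thinness are usually derived from an estimate of $G$ by a radial function.
To see how far such tests extend, one has to know which other processes have the same
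unavoidable or thin sets. So let $\Y$ be a second L\'evy process on $E$. All objects belonging to $\Y$ carry a tilde.

\begin{theorem}\label{main}
Suppose that $\X$ and $\Y$ have Green functions. Then the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\X$ and $\Y$ have the same unavoidable sets.
\item[\rm(b)] $\X$ and $\Y$ have the same unavoidable locally finite unions of balls.
\item[\rm(c)] There is a set $N$, avoidable for both processes, such that
\[
   G\approx\tilde G\quad\mbox{ almost everywhere on } E\setminus N,
\]
and $\kap O\approx\tkap O$ for all open sets $O\subset B_1$.
\end{itemize}
\end{theorem}

On $\zd$ we have $B_1=\{0\}$, so the condition on capacities is void. The local counterpart needs neither
transience nor densities.

\begin{theorem}\label{fine}
Let $E=\reald$ and suppose that, almost surely, neither process is at its starting point at any time $t>0$.
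Fix $\lambda\ge0$, where $\lambda>0$ unless both processes are transient. Then $\X$ and $\Y$ have the same fine topology
if and only if $U\approx\tilde U$ on a set which is a fine neighborhood of $0$ for both processes.
\end{theorem}

Next we make these conditions explicit when $\tilde G$ is essentially radial. Let
\[
   r_0:=0\ \mbox{ if } E=\reald,\qquad r_0:=1\ \mbox{ if }E=\zd,\qquad \nr x:=\max\{|x|,r_0\}.
\]
Let $\Phi>0$ be a continuous increasing function on $(0,\infty)$ such that $g(r):=r^{-d}\Phi(r)$ is decreasing and,
for some $0<a\le b<d$,
\begin{equation}\label{scaling}
   (R/r)^a\lesssim \Phi(R)/\Phi(r)\lesssim (R/r)^b,\qquad 0<r\le R .
\end{equation}
Up to replacing $g$ by a comparable function, these are the decay properties (LD) and (UD) of Hansen \cite{H1},
imposed at all scales. The Riesz kernels correspond to $\Phi(r)=r^\alpha$. For $x\in E$ we write
$g(x):=g(\nr x)$ and $\Phi(x):=\Phi(\nr x)$.

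Let $\psi$ be the exponent of $\X$, that is, $E^0[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$, and let $\nu$ be its L\'evy measure.
Put $\hat E:=\reald$ or $\hat E:=[-\pi,\pi]^d$, respectively, and define
\begin{equation}\label{def-w}
   w(x):=\int_{r_0}^{|x|/2}\nu(B(x,s))\,g(s)^2s^{d-1}\,ds
\end{equation}
(zero if $|x|/2\le r_0$). We consider three properties.
\begin{itemize}
\item[(S)] \emph{Size of the exponent}: $\re\psi(\xi)\approx|\psi(\xi)|\approx 1/\Phi(1/|\xi|)$ for $\xi\in\hat E\setminus\{0\}$.
\item[(P)] \emph{Positivity}: The numbers $p_t(0):=(2\pi)^{-d}\int_{\hat E}e^{-t\psi(\xi)}\,d\xi$ satisfy
\[
   \int_{\Phi(r)}^\infty p_t(0)\,dt\gtrsim g(r),\qquad r>r_0 .
\]
\item[(J)] \emph{Spread of the jumps}: For some $\kappa>0$, the open set $\{w>\kappa g\}$ is avoidable for $\Y$ and,
if $E=\reald$, thin at $0$ for $\Y$.
\end{itemize}
If $\X$ is symmetric, then $\psi$ is real and (P) follows at once from (S).

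\begin{theorem}\label{explicit}
Suppose that $\X$ and $\Y$ have Green functions and that $\tilde G\approx g$. Then the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\X$ and $\Y$ have the same unavoidable sets and, if $E=\reald$, the same fine topology.
\item[\rm(b)] $\X$ has the properties {\rm(S)}, {\rm(P)} and {\rm(J)}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{brown}
Let $d\ge3$ and suppose that $\X$ has a Green function.
\begin{itemize}
\item[\rm1.] If $E=\zd$, then $\X$ has the same unavoidable sets as simple random walk if and only if it has mean zero and finite variance.
\item[\rm2.] If $E=\reald$, then $\X$ has the same unavoidable sets as Brownian motion if and only if it has mean zero,
finite variance and a nondegenerate Gaussian part.
\end{itemize}
\end{corollary}

\begin{remark}
1. For $\tilde G=g$, Hansen \cite{H1} proved that a suitably separated union of balls $B(z,r_z)$ is unavoidable if and only if
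$\sum_z g(|z|)/g(r_z)=\infty$, extending \cite{CO,GG,MV}. In \cite{H2} he showed, in a general metric setting with
$\tilde G\approx g$, that an arbitrary set $A$ is unavoidable if and only if Wiener's series
\[
   \sum\nolimits_{n\ge1} g(2^n)\,\tkap\bigl(A\cap(B_{2^{n+1}}\setminus B_{2^n})\bigr)
\]
diverges (for random walks see \cite{IM,BC}). Theorem \ref{main} identifies all L\'evy processes with Green function whose
unavoidable sets are detected by this series. Theorem~\ref{explicit} lists explicitly those which also share the thin sets of $\Y$,
an additional requirement which is void on $\zd$. Their Green functions need not even be locally bounded off the origin
(see Section~\ref{exa}).

2. It is well known that comparability of the Green functions \emph{everywhere} is sufficient for conclusions of this kind.
See \cite{LSW} for elliptic operators and \cite{BPP} for Markov chains. The relation between fine topology and Green function
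was the subject of a series of papers by Kanda (see \cite{K1,K2}). He obtained this sufficiency under regularity assumptions,
and he showed that a one-sided inequality does not order the fine topologies. To our knowledge, no necessary and sufficient
condition has been given for general L\'evy processes or random walks.

3. The ``if'' part of Corollary \ref{brown},1 is due to Spitzer \cite[\S26]{Sp} for $d=3$ and to Uchiyama \cite{U} for $d\ge4$.
For $d\ge5$, the Green functions of such walks need not be comparable. Theorem \ref{main} shows that their failure to be
comparable is confined to an avoidable set, and that this is the only way in which any such invariance theorem can hold.

4. Several tools are borrowed. Replacing hitting by sojourn is Kac's approach to potential theory (see \cite{St}).
Poisson collections of balls were used in the study of unavoidable sets in \cite{COO}. The spreading of mass over balls in
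Lemma~\ref{spread} follows an idea in \cite{AB,H1}, and the separation of large jumps in Lemma~\ref{upper} is a standard device
(compare \cite{BS}).
\end{remark}

Section \ref{exa} contains examples and Section \ref{pot} the general potential theory.
Theorems \ref{main} and \ref{fine} are proven in Sections \ref{sec-main} and \ref{sec-fine}.
Section \ref{sec-green} provides estimates of the Green function, which are used in Sections \ref{sec-explicit}
and \ref{sec-brown} to prove Theorem~\ref{explicit} and Corollary \ref{brown}.

\section{Examples}\label{exa}

In the first three examples, $\Y$ is the isotropic $\alpha$-stable process on $\reald$, $0<\alpha<\min\{2,d\}$. Then
$g(r)=r^{\alpha-d}$ and
\[
   w(x)=\int_0^{|x|/2}\nu(B(x,s))\,s^{2\alpha-d-1}\,ds .
\]
We shall see in Lemma \ref{lower} that (S) and (P) imply $G\gtrsim w$.

1. Let $\X$ be symmetric, $\alpha$-stable and nondegenerate. Then (S) and (P) hold. The set $\{w>\kappa g\}$ is an open cone,
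hence avoidable only if it is empty. So $\X$ obeys the classical Wiener tests of order $\alpha$ if and only if $w$ is bounded on the
unit sphere. This condition lies between the sufficient and the necessary condition for boundedness of $G$ on the sphere in
\cite[Theorems 1 and 2]{BS}. For independent coordinates it reads $\alpha>(d-1)/2$.

2. Let $d>2\alpha$, let $e$ be a unit vector and $0<\ve_n\le1$. Let $\X$ be the symmetric pure jump process with
\[
   \nu:=|y|^{-d-\alpha}\,dy+\sum\nolimits_{n\ge1}\ve_n2^{-n\alpha}(\delta_{2^ne}+\delta_{-2^ne}).
\]
Again (S) and (P) hold, and $G$ is unbounded near each point $\pm2^ne$. For large $\kappa$, the set $\{w>\kappa g\}$ lies between two
unions of balls with centers $\pm2^ne$ and radii comparable to $2^n\ve_n^{1/(d-2\alpha)}$. By the series test of \cite{H1} and
Theorem~\ref{explicit}, $\X$ obeys the classical Wiener tests if and only if
\[
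   \sum\nolimits_{n\ge1}\ve_n^{(d-\alpha)/(d-2\alpha)}<\infty .
\]

3. For $d=1$, the $\alpha$-stable subordinator satisfies (S) and (J), but not (P).

4. The condition on capacities in Theorem \ref{main} cannot be omitted. For $d\ge3$ and $\psi(\xi)=(1+|\xi|^2)^{1/2}-1$, we have
$G(x)\approx|x|^{2-d}$ outside $B_1$ (see \cite{RSV}). But there is no Gaussian part, so the unavoidable sets are not those of
Brownian motion.

5. Returns to the starting point have to be excluded in Theorem \ref{fine}. Let $(N_t)$ be a Poisson process. Both $t-N_t$ and
linear Brownian motion have $1$-potential densities comparable to $1$ near $0$, but $(-\infty,0)$ is thin at $0$ only for the first process.

\section{Potential theory of $\X$}\label{pot}

In this section $\lambda\ge0$ is fixed, where $\lambda>0$ unless the processes are transient, and the processes are killed at rate $\lambda$.
Whenever a Green function is assumed, $\lambda=0$. For sets $A$ and Borel functions $f\ge0$, let $I_f:=\int_0^\infty f(X_t)\,dt$ and
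\[
   Vf(x):=E^x[I_f]=\int f(x+y)\,U(dy),
\]
\[
   R_1^A(x):=P^x[T_A<\infty],\qquad Q^A(x):=P^x[I_{1_A}>0].
\]
Then $Q^A\le R_1^A$, with equality if $A$ is open. Let $\K$ be the set of bounded Borel functions $f\ge0$ with bounded support, and
\[
   \F(A):=\{f\in\K\colon f=0\mbox{ on }A^c,\ Vf\le1\}.
\]
For $f\in\K$, the function $Vf$ is bounded. It is continuous if $f$ is continuous or if $\X$ has a Green function.

We use the following standard facts (see \cite[Chapters I and II]{BG}). An excessive function which is at least $1$ on $A$ majorizes $R_1^A$.
The supremum of $Vf$ equals its supremum on the support of $f$ (maximum principle). For every finite measure $m$,
\begin{equation}\label{outer}
   \int R_1^A\,dm=\inf\Bigl\{\int R_1^O\,dm\colon O\mbox{ open},\ A\subset O\Bigr\}.
\end{equation}
We also recall two zero-one laws.

\begin{lemma}\label{zero-one}
\begin{itemize}
\item[\rm1.] If $\X$ has a Green function, then $\lim_{n\to\infty}R_1^{A\setminus B_n}$ is identically $1$ if $A$ is unavoidable, and
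identically $0$ otherwise.
\item[\rm2.] If $E=\reald$, $0\notin A$, and $\X$ does not return to its starting point, then $\lim_{r\to0}R_1^{A\cap B_r}(0)$ is $0$ if
$A$ is thin at $0$, and $1$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
1. The limit $u$ is the probability of visiting $A$ at arbitrarily large times. It is invariant under the semigroup. Hence it is continuous,
since the resolvent has a density, and it is constant by the Choquet--Deny theorem \cite{CD}. By martingale convergence, the constant is
$0$ or $1$. Clearly $u\le R_1^A$, and $R_1^A=1$ implies $u=1$ by the Markov property.

2. If $A$ is not thin, Blumenthal's law applies. If $A$ is thin, the times $T_{A\cap B_{1/n}}$ increase to some $T>0$. By quasi-left continuity,
$X_T=0$ on $[T<\infty]$, so $T=\infty$ almost surely. Since the last visit to $B_1$ occurs at a finite time, the claim follows.
\end{proof}

In particular, if $\X$ has a Green function, then bounded sets and finite unions of avoidable sets are avoidable.

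For $q\in\K$, let $u_q(x):=E^x[e^{-I_q}]$. Since $1-e^{-I_q}=\int_0^\infty q(X_t)\,e^{-I_q\circ\theta_t}\,dt$,
\begin{equation}\label{kac}
   V(qu_q)=1-u_q .
\end{equation}

\begin{lemma}\label{sojourn}
Let $A\subset E$.
\begin{itemize}
\item[\rm1.] If $f\ge0$ and $Vf$ is bounded, then $V(1_Af)\le Q^A\sup Vf$. Consequently,
\begin{equation}\label{key}
   \int_Af(x+y)\,U(dy)\le Q^A(0)\,\sup Vf,\qquad x\in E .
\end{equation}
\item[\rm2.] There are $f_n\in\F(A)$ such that $Vf_n\uparrow Q^A$.
\item[\rm3.] The set $A':=A\cap\{Q^A=1\}$ satisfies $U(A\setminus A')=0$ and $R_1^{A'}\le Q^A$.
\item[\rm4.] If $\mu$ is a measure with total mass $\|\mu\|$ and $U\le U*\mu$ on $A$, then $Q^A(0)\le\|\mu\|$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Use the strong Markov property at $\inf\{t\colon\int_0^t1_A(X_s)\,ds>0\}$. To get (\ref{key}), replace $f$ by $f(x+\cdot)$.

2. Let $q_n:=n1_{A\cap B_n}$ and $f_n:=q_nu_{q_n}$, and apply (\ref{kac}).

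3. Since $u_{q_n}\ge1-Q^A$, we have $nV(1_{A\cap B_n}(1-Q^A))\le Vf_n\le1$ for every $n$. Hence $V(1_A(1-Q^A))=0$.
By (2), the function $Q^A$ is excessive, and it equals $1$ on $A'$.

4. For $f\in\F(A)$, we have $Vf(0)\le\int Vf\,d\mu\le\|\mu\|$. Now use (2).
\end{proof}

The next lemma explains why exceptional sets do no harm.

\begin{lemma}\label{comparison}
Let $0<\rho\le\infty$. Suppose that $U\le C\tilde U$ on $B_\rho\setminus N$ and $Q^{N\cap B_\rho}(0)\le1/2$. Then
$\sup Vf\le2C\sup\tilde Vf$ for all $f\in\K$ whose support has diameter less than $\rho$.
\end{lemma}

\begin{proof}
By (\ref{key}), $Vf\le C\tilde Vf+\frac12\sup Vf$ on the support of $f$. Apply the maximum principle.
\end{proof}

Every bounded open set $O$ has an equilibrium measure $\mu_O$, supported by $\ov O$, such that
\begin{equation}\label{equil}
   \int f(z)R_1^O(x-z)\,dz=\int Vf(x-y)\,\mu_O(dy),\qquad f\in\K,\ x\in E .
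\end{equation}
Its total mass is $\kap O$, and
\begin{equation}\label{cap}
   \kap O=\sup_{f\in\F(O)}\int f\,dx\le\int f'\,dx\qquad\mbox{ if } f'\in\K\mbox{ and }Vf'\ge1\mbox{ on }O
\end{equation}
(see \cite{PS} and \cite[\S42]{Sa}). Indeed, $\mu_O$ is the weak limit of the measures $f_n\,dx$ from Lemma~\ref{sojourn},2, and
(\ref{cap}) expresses that a larger potential has larger mass. So capacity is translation invariant, strictly positive on nonempty
open sets, and continuous along increasing sequences.

\begin{remark}\label{polar}
If $E=\reald$, $\X$ has a Green function and $\kap B_r\to0$ as $r\to0$, then $\X$ does not return to its starting point. Indeed,
$R_1^{\{0\}}=0$ almost everywhere by (\ref{equil}), and hence $VR_1^{\{0\}}=0$.
\end{remark}

We now turn functions into collections of balls.

\begin{proposition}\label{poisson}
Let $K\ne\emptyset$ be a bounded open set, $f\in\F(E)$ and $\beta>0$ such that $Vf\ge1/8$ and $\tilde Vf\le\beta$ on $-\ov K$.
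Then there is a finite set $Z\subset\{f>0\}$ such that $A:=Z+K$ satisfies
\begin{equation}\label{two}
   R_1^A(0)\ge\frac1{64}\und \tilde R_1^A(0)\le64\,\beta\,\frac{\tkap K}{\kap K}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be a Poisson point process with intensity $m(dz):=f(z)\,dz/\kap K$, independent of the two processes, and let $\mathbb E$ denote
expectation with respect to $Z$. By subadditivity and (\ref{equil}),
\begin{equation}\label{mean-tilde}
   \mathbb E\,\tilde R_1^A(0)\le\int\tilde R_1^K(-z)\,m(dz)\le\beta\,\tkap K/\kap K .
\end{equation}
Let $T_z:=T_{z+K}$ and $W:=m(\{z\colon T_z<\infty\})$. By (\ref{equil}), $E^x[W]$ is an average of $Vf$ over $x-\ov K$.
So $E^x[W]\le1$ for all $x$, and $E^0[W]\ge1/8$. Ordering two hitting times and using the strong Markov property, we get
\[
   E^0[W^2]\le2\int E^0[W\circ\theta_{T_z};T_z<\infty]\,m(dz)\le2E^0[W].
\]
Given the path of $\X$, the probability that it misses $A$ is $e^{-W}$. Therefore
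\[
   \mathbb E\,R_1^A(0)=E^0[1-e^{-W}]\ge E^0[W/2-W^2/8]\ge E^0[W]/4\ge1/32 .
\]
So the first inequality in (\ref{two}) holds with probability at least $1/64$. By (\ref{mean-tilde}), the second one fails with probability
less than $1/64$.
\end{proof}

\begin{corollary}\label{balls}
Let $O$ be open and $f\in\F(O)$ such that $Vf(0)>1/2$ and $\tilde Vf(0)<\beta$. Then, for all sufficiently small $r>0$, there is a finite
union $A\subset O$ of balls of radius $r$ such that {\rm(\ref{two})} holds with $K=B_r$.
\end{corollary}

\begin{proof}
We have $E^0[I_f^2]=2V(fVf)(0)\le2Vf(0)$. As in the preceding proof, this gives $1-u_f(0)\ge Vf(0)/4>1/8$.
Choose a continuous $q\in\K$, with support in $O$, so close to $f$ in $L^1(U+\tilde U)$ that $1-u_q(0)>1/8$ and $\tilde Vq(0)<\beta$.
The function $u_q$ is continuous, since $|u_q(x)-u_q(x')|\le\int|q(x+y)-q(x'+y)|\,U(dy)$.
By (\ref{kac}), the continuous function $f':=qu_q$ belongs to $\F(O)$, and $Vf'>1/8$, $\tilde Vf'<\beta$ near $0$.
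Apply Proposition \ref{poisson} to $f'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

We shall use a condition which is formally weaker than (c).
\begin{itemize}
\item[(c$'$)] There are $C\ge1$, an $\X$-avoidable set $N$ and an $\Y$-avoidable set $\tilde N$ such that $U\le C\tilde U$ outside $N$,
$\tilde U\le CU$ outside $\tilde N$, and $C^{-1}\tkap O\le\kap O\le C\tkap O$ for all open $O\subset B_1$.
\end{itemize}
Clearly, (a) implies (b), (c) implies (c$'$), and (a) together with (c$'$) implies (c). So the following two propositions prove the theorem.

\begin{proposition}\label{nec}
Statement {\rm(b)} implies {\rm(c$'$)}.
\end{proposition}

\begin{proof}
There are $R,\ve>0$ such that, for every finite union $A$ of balls,
\begin{equation}\label{uniform}
   A\cap B_R=\emptyset,\quad R_1^A(0)\ge1/64\qquad\Longrightarrow\qquad\tilde R_1^A(0)\ge64\ve .
\end{equation}
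Otherwise we find such unions $A_n$, $n\ge1$, with $A_n\cap B_n=\emptyset$, $R_1^{A_n}(0)\ge1/64$ and $\tilde R_1^{A_n}(0)\le2^{-n-1}$.
Their union is locally finite and avoidable for $\Y$. By Lemma~\ref{zero-one}, it is unavoidable for $\X$, contradicting (b).

Let $O:=\{|x|>R+1\}$. Then $Q^O=1$. By Lemma \ref{sojourn},2 and Dini's theorem, there is $f\in\F(O)$ with $Vf\ge1/8$ on $\ov{B_1}$.
Proposition \ref{poisson} and (\ref{uniform}) show that
\[
   \ve\kap K\le(\sup\tilde Vf)\,\tkap K
\]
for every finite union $K$ of balls in $B_1$, and hence for every open $K\subset B_1$. Exchanging the processes, we obtain $C_0\ge1$ such that
$C_0^{-1}\tkap K\le\kap K\le C_0\tkap K$ for these sets.

Now let $k>2C_0/\ve$ and $D:=O\cap\{G>k\tilde G\}$. Suppose that $Q^D(0)>1/2$. Then there is $f\in\F(D)$ with $Vf(0)>1/2$, and
$\tilde Vf(0)\le Vf(0)/k<2/k$. Corollary \ref{balls} and (\ref{uniform}) yield $\ve\le2C_0/k$, a contradiction.

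So $Q^D(0)\le1/2$. By Lemma \ref{sojourn},3, the set $N:=D'\cup O^c$ is avoidable for $\X$, and $U\le k\tilde U$ outside $N$.
The set $\tilde N$ is obtained by symmetry.
\end{proof}

\begin{proposition}\label{suff}
Condition {\rm(c$'$)} implies {\rm(a)}.
\end{proposition}

\begin{proof}
By Lemma \ref{zero-one}, there is $R>0$ such that
\begin{equation}\label{far}
   Q^{N\setminus B_R}(0)\le1/4\und\tilde Q^{\tilde N\setminus B_R}(0)\le1/2 .
\end{equation}
Let $m$ be the uniform distribution on $B_1$ and $M:=4C|B_{R+1}|/|B_1|$. We claim that
\begin{equation}\label{claim}
   \int\tilde R_1^O\,dm\ge\delta:=\frac1{8C(M+C)}
\end{equation}
for every open set $O\subset E\setminus B_{R+1}$ which is unavoidable for $\X$.

By Lemma \ref{sojourn},2, there is $f\in\F(O)$ with $\int Vf\,dm\ge3/4$. We first remove the part of $f$ which produces large local
$\Y$-potentials. Let
\[
   v(x):=\int_{B_R}f(x+y)\,\tilde G(y)\,dy\und D:=\{v>M\}.
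\]
The set $D$ is open. For every $z\in E$, we have $\tilde V(1_{B(z,R+1)}f)>M$ on $D_z:=D\cap B(z,1)$. Hence, by (\ref{cap}),
\[
   \int_{D_z}f\,dx\le\kap D_z\le C\tkap D_z\le\frac CM\int_{B(z,R+1)}f\,dx .
\]
Integrating with respect to $U(dz)$, we obtain
\[
   \int_{B_1}V(1_Df)\,dx\le\frac CM\int_{B_{R+1}}Vf\,dx\le\frac{|B_1|}4 .
\]
So $f':=1_{D^c}f$ satisfies $\int Vf'\,dm\ge1/2$.

Let $s:=\sup\tilde Vf'$. We split the integral defining $\tilde Vf'$ into the parts over $B_R$, $\tilde N\setminus B_R$ and the rest.
By (\ref{key}) and (\ref{far}), $\tilde Vf'\le M+s/2+C$ on $D^c$. Thus $s\le2(M+C)$, by the maximum principle.

If $x\in B_1$, then $f'(x+\cdot)$ vanishes on $B_R$. So (\ref{key}) and (\ref{far}) give $Vf'(x)\le C\tilde Vf'(x)+1/4$. Hence
$\int\tilde Vf'\,dm\ge1/(4C)$. Since $\tilde Vf'\le s\tilde R_1^O$, this proves (\ref{claim}).

Now let $A$ be unavoidable for $\X$. Then so are all sets $A\setminus B_n$. By (\ref{claim}) and (\ref{outer}),
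$\int\tilde R_1^{A\setminus B_n}\,dm\ge\delta$ for $n>R+1$. So $A$ is unavoidable for $\Y$, by Lemma \ref{zero-one}.
The converse follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{fine}}\label{sec-fine}

As in Section \ref{sec-main}, it suffices to prove the following.

\begin{proposition}\label{fine-prop}
Under the assumptions of Theorem \ref{fine}, the fine topologies coincide if and only if there are $C\ge1$ and sets
$N,\tilde N\subset\reald\setminus\{0\}$, thin at $0$ for $\X$ and $\Y$, respectively, such that $U\le C\tilde U$ outside $N$ and
$\tilde U\le CU$ outside $\tilde N$.
\end{proposition}

\begin{proof}
Suppose that such sets exist. By Lemma \ref{zero-one}, there is $\rho>0$ with $Q^{N\cap B_\rho}(0)\le1/4$ and
$\tilde Q^{\tilde N\cap B_\rho}(0)\le1/2$. Let $O\subset B_{\rho/3}$ be open with $R_1^O(0)=1$, and choose $f\in\F(O)$ with $Vf(0)\ge1/2$.
Lemma \ref{comparison}, with the processes exchanged, gives $\tilde Vf\le2C$. By (\ref{key}), $1/2\le C\tilde Vf(0)+1/4$. Hence
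\[
   \tilde R_1^O(0)\ge\tilde Vf(0)/(2C)\ge1/(8C^2).
\]
If $A\subset\reald\setminus\{0\}$ is not thin at $0$ for $\X$, we conclude from (\ref{outer}) that $\tilde R_1^{A\cap B_r}(0)\ge1/(8C^2)$ for all
$r\le\rho/3$. So $A$ is not thin at $0$ for $\Y$. By symmetry, the fine topologies coincide.

Conversely, suppose that they coincide. Then there are $\rho,\ve>0$ such that every open subset $A$ of $O:=B_\rho\setminus\{0\}$ with
$R_1^A(0)\ge1/64$ satisfies $\tilde R_1^A(0)\ge64\ve$. Otherwise we find $A_n\subset B_{1/n}\setminus\{0\}$ with $R_1^{A_n}(0)\ge1/64$ and
$\tilde R_1^{A_n}(0)\le2^{-n-1}$. By Lemma \ref{zero-one}, their union would be thin at $0$ for $\Y$, but not for $\X$.

Since $Q^O(0)=1$, there is $f\in\F(O)$ with $Vf(0)>1/2$. So Corollary \ref{balls} yields $\kap B_r\lesssim\tkap B_r$ for small $r$.
By symmetry, there is $C_0$ such that $\tkap B_r\le C_0\kap B_r$ for small $r$.

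Let $k>2C_0/\ve$. By Hahn's decomposition, there is $D\subset O$ such that $U\ge k\tilde U$ on $D$ and $U\le k\tilde U$ on $O\setminus D$.
Exactly as in the proof of Proposition~\ref{nec}, Corollary \ref{balls} shows that $Q^D(0)\le1/2$. By Lemma \ref{sojourn},3, the set
$N:=D'\cup B_\rho^c$ is thin at $0$ for $\X$, and $U\le k\tilde U$ outside $N$ (note that $U(\{0\})=0$). The set $\tilde N$ is obtained by symmetry.
\end{proof}

\section{Estimates of the Green function}\label{sec-green}

From now on $\lambda=0$, both processes have Green functions, and $\tilde G\approx g$. Inequalities involving $G$ are understood to hold almost
everywhere. By (\ref{scaling}), for $r>0$ with $r\ge r_0$,
\begin{equation}\label{elem}
\begin{gathered}
   \int_{B_r}g\,dx\approx\Phi(r),\qquad\int_Lg\,dx\lesssim\Phi(r)\quad\mbox{if }|L|\le r^d,\\
   \int_r^\infty g(s)\,\frac{ds}s\approx g(r),\qquad\frac1{|B_r|}\int_{B_r}g(x-y)\,dy\lesssim g(\max\{\nr x,r\}).
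\end{gathered}
\end{equation}
By (\ref{cap}), $\tkap B_r\lesssim1/g(r)$. So, if $E=\reald$, the process $\Y$ does not return to its starting point (Remark \ref{polar}).

Let $k(z,r):=\int_{\nr z}^r\Phi(s)g(s)\,ds/s$ if $\nr z<r$, and $k(z,r):=0$ otherwise. Then
\[
   w(x)=\int k(x-y,|x|/2)\,\nu(dy).
\]
In particular, $w$ is lower semicontinuous. Since $g(z-u)\gtrsim\int_{\max\{\nr z,|u|\}}^\infty g(s)\,ds/s$, Fubini's theorem shows that,
for every measure $m$,
\begin{equation}\label{k-lower}
   m(B_s)\gtrsim\Phi(s)\ \mbox{ for } r_0<s\le r\qquad\Longrightarrow\qquad g*m\gtrsim k(\cdot,r).
\end{equation}

For $r>0$, we write the L\'evy--Khintchine formula as
\[
   \psi(\xi)=-i\gamma_r\cdot\xi+\tfrac12\,\xi\cdot\Sigma\xi+\int\bigl(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{\{|y|\le r\}}\bigr)\,\nu(dy)
\]
and use Pruitt's function
\[
   h(r):=\frac{|\gamma_r|}r+\frac{\operatorname{tr}\Sigma}{r^2}+\int\min\{1,|y|^2/r^2\}\,\nu(dy).
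\]
Clearly $|\psi(\xi)|\le2h(r)$ for $|\xi|\le1/r$. By \cite{Pr}, the expected time until $|X_t-X_0|$ exceeds $r$ is comparable to $1/h(r)$.

\begin{lemma}\label{pruitt}
For every $M\ge1$, there is $C_M$ with the following property. If $|\psi(\xi/r)|\le\beta$ for all $\xi$ in a set
$S\subset\{\xi\in\reald\colon|\xi|\le M\}$ of Lebesgue measure at least $1/M$, then $h(r)\le C_M\beta$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $r=1$. For $y\ne0$ and $0<\delta<1$, the set of all $|\xi|\le M$ such that $\xi\cdot y$ is within
$\delta\min\{1,|y|\}$ of $2\pi\mathbb Z$ has measure at most $C(M)\delta$. Hence
\[
   \int_S(1-\cos\xi\cdot y)\,d\xi\gtrsim\min\{1,|y|^2\}\und\int_S(\xi\cdot e)^2\,d\xi\gtrsim1\quad\mbox{for }|e|=1 .
\]
Integrating $\re\psi$ over $S$, we see that the last two terms of $h(1)$ are at most a multiple of $\beta$. Then
$|\gamma_1\cdot\xi|\lesssim\beta$ on $S$, and hence $|\gamma_1|\lesssim\beta$.
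\end{proof}

\emph{For the rest of this section we assume {\rm(S)} and {\rm(P)}.} The bound $|\psi(\xi)|\lesssim1/\Phi(1/|\xi|)$ then holds on all of $\reald$,
since $\psi$ is bounded if $E=\zd$. By Lemma \ref{pruitt},
\begin{equation}\label{tail}
   \nu(\{|y|>r\})\le h(r)\lesssim1/\Phi(r),\qquad r>0 .
\end{equation}
Moreover, $\Phi(r)\re\psi(\xi)\gtrsim(r|\xi|)^a$ for $\xi\in\hat E$ with $|\xi|\ge1/r$. So Fourier inversion yields densities $p_t$ of $X_t$ such that
$G=\int_0^\infty p_t\,dt$ and
\begin{equation}\label{heat}
   p_t\lesssim r^{-d},\qquad|p_t(x)-p_t(0)|\lesssim|x|\,r^{-d-1}\qquad\mbox{ for }t\ge\Phi(r).
\end{equation}

\begin{lemma}\label{lower}
$G\gtrsim g+w$.
\end{lemma}

\begin{proof}
We sum (\ref{heat}) over the intervals $[\Phi(2^jr),\Phi(2^{j+1}r)]$, $j\ge0$. Together with (P) this gives
$G(x)\ge(c-C|x|/r)\,g(r)$ for all $r>r_0$. Taking for $r$ a large multiple of $\nr x$, we get $G\gtrsim g$.

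Let $r=2^n$, $n\in\mathbb Z$, and $\nu':=1_{\{|y|>r/2\}}\nu$. Let $m$ be the expected occupation measure of $\X$, started at $0$, before its first
jump larger than $r/2$. The strong Markov property at this jump gives $U=m+m*\nu'*U$. For $s\le r$, the jump does not occur before $|X_t|$ exceeds $s/8$.
So $m(B_s)\gtrsim1/h(s/8)\gtrsim\Phi(s)$. By (\ref{k-lower}), for $r\le|x|<2r$,
\[
   G(x)\gtrsim g*m*\nu'(x)\gtrsim\int k(x-y,r)\,\nu'(dy)\ge w(x).\qedhere
\]
\end{proof}

For the upper estimate, let $\M$ be the set of all Borel functions $u\ge0$ such that, for every $\ve>0$, there are a constant $C$ and a measure $\mu$ with
\[
   \|\mu\|\le\ve\und u\le Cg+g*\mu\quad\mbox{ almost everywhere}.
\]
We shall show that (J) implies $w\in\M$, and that $w\in\M$ implies $G\in\M$.

\begin{lemma}\label{spread}
Let $f\ge0$ be integrable and $\beta>0$ such that $O:=\{g*f>\beta\}$ is bounded. Then $g*(1_{O^c}f)\lesssim\beta$. Moreover, there is $f'\ge0$, vanishing
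outside $O$, such that $\int f'\,dx=\int_Of\,dx$ and $g*f'\lesssim\beta$. The constants depend only on $g$ and $d$.
\end{lemma}

\begin{proof}
The set $O$ is open. Let $\rho(y):=\operatorname{dist}(y,O^c)$ and
\[
   f':=\int_Of(y)\,\frac{1_{B(y,\rho(y))}}{|B(y,\rho(y))|}\,dy .
\]
Given $x\in E$, let $x'$ be a nearest point in $O^c$. For all $y$, we have $|x'-y|\le\rho(x)+|x-y|\le\rho(y)+2|x-y|$. Hence, by (\ref{elem}),
\[
   g*(1_{O^c}f+f')(x)\lesssim\int g(\max\{\nr{x-y},\rho(y)\})f(y)\,dy\lesssim g*f(x')\le\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{J-M}
If {\rm(J)} holds, then $w\in\M$.
\end{lemma}

\begin{proof}
Let $n\in\mathbb Z$ if $E=\reald$, and $n\ge5$ if $E=\zd$ (in which case $w\lesssim g$ on the finite set $B_{32}$). With $r:=2^n$, we define
\[
   \nu_n:=1_{\{r/2<|y|<3r\}}\nu,\qquad f_n:=\nu_n*(1_{B_{r/4}}g),\qquad v_n:=g*f_n .
\]
The function $f_n$ vanishes outside $\{r/4<|x|<4r\}$. By (\ref{elem}), (\ref{tail}) and (\ref{k-lower}),
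\begin{equation}\label{w-v}
   \int f_n\,dx\lesssim\Phi(r)\|\nu_n\|\lesssim1\und w\lesssim v_n\quad\mbox{on }B_{2r}\setminus B_r .
\end{equation}
On the other hand, $g*(1_{B_{r/4}}g)(z)\lesssim\Phi(r)g(r)+k(z,r)$. This is clear if $\nr z\ge r/2$. If $\nr z<r/2$, the integral of $g(u)g(z-u)$ over
$|u|\le2\nr z$ is at most a multiple of $\Phi(z)g(z)\lesssim k(z,r)$, and $g(z-u)\approx g(u)$ for the remaining $u$. It follows that
\[
   v_n\lesssim g(r)+w\quad\mbox{on }S_n:=\{r/8<|x|<8r\},\qquad v_n\lesssim g(r)\quad\mbox{on }S_n^c .
\]
Let $\kappa$ be as in (J) and $O_n(\ell):=\{v_n>\ell g(2^n)\}$. We conclude that there is $\ell_0$ such that, for all $n$,
\[
   O_n:=O_n(\ell_0)\subset S_n\cap\{w>\kappa g\}.
\]

We claim that the numbers $m_n:=\int_{O_n}f_n\,dx$ are summable. By Lemma \ref{spread}, there are functions $f_n'\ge0$ on $O_n$ with integral $m_n$ and
$g*f_n'\lesssim g(2^n)$. For a finite set $I$ of indices, let
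\[
   f:=\sum\nolimits_{n\in I}f_n'/g(2^n)\und m_I:=\sum\nolimits_{n\in I}m_n .
\]
Then $\tilde Vf(0)\gtrsim m_I$. Unless $2^{n-4}<|x|<2^{n+4}$, we have $g*f_n'(x)\lesssim m_ng(2^n)$. Hence $\sup\tilde Vf\lesssim1+m_I$.
By Lemma \ref{sojourn},1, the union $O_I$ of the sets $O_n$, $n\in I$, satisfies
\[
   \tilde R_1^{O_I}(0)\gtrsim m_I/(1+m_I).
\]
By (J) and Lemma \ref{zero-one}, the left side tends to $0$ as $\min I\to\infty$ or $\max I\to-\infty$. This proves the claim.

By (\ref{w-v}) and the first part of Lemma \ref{spread}, for every $\ell\ge\ell_0$,
\[
   w\lesssim(1+\ell)g+g*\sum\nolimits_n1_{O_n(\ell)}f_n ,
\]
with a constant independent of $\ell$. Each $v_n$ is finite almost everywhere. So the integral of the last sum tends to $0$ as $\ell\to\infty$, by dominated
convergence.
\end{proof}

\begin{lemma}\label{upper}
If $w\in\M$, then $G\in\M$.
\end{lemma}

\begin{proof}
Let $\eta:=a/(2d^{3/2})<1/2$. For Borel functions $u\ge0$, we define
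\[
   \J u(x):=\int_{|y|>\eta\nr x}\min\{\Phi(x),\Phi(x-y)\}\,u(x-y)\,\nu(dy).
\]
By Fubini's theorem, $\J$ preserves inequalities which hold almost everywhere. By (\ref{tail}),
\begin{equation}\label{k-w}
   \J1\lesssim1\und\int_{|y|>\eta\nr x}k(x-y,2\nr x)\,\nu(dy)\lesssim g(x)+w(x).
\end{equation}
Since $\Phi(z)g(z)\lesssim k(z,2\nr x)$ for $\nr z<\nr x$, it follows that $\J g\lesssim g+w$. So $\J g\in\M$.

\emph{Step 1: Removing the large jumps.} Let $x\ne0$, $r:=|x|$ and $t\le\Phi(r)$. Let $(Y_t)$ be the process obtained by removing all jumps larger than
$\eta r$, and let $q_t$ be its density. The real part of the exponent decreases by at most $2h(\eta r)\lesssim1/\Phi(r)$. So, as in (\ref{heat}),
\[
   \sup q_{t/2}\lesssim r^{-d}(\Phi(r)/t)^{d/a}.
\]
For unit vectors $v$ and $\beta\ge0$, the L\'evy--Khintchine formula gives
\[
   E^0[\exp(\beta\,v\cdot Y_{t/2}/(\eta r))]\le\exp(t\,h(\eta r)\,e^\beta).
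\]
We choose $e^\beta=\Phi(r)/t$, so that the right side is bounded, and let $v$ run through the coordinate directions. This yields
\[
   P^0[|Y_{t/2}|\ge r/2]\lesssim e^{-\beta/(2\eta\sqrt d)}=(t/\Phi(r))^{d/a}.
\]
Hence $q_t(x)\le2\sup q_{t/2}\cdot P^0[|Y_{t/2}|\ge r/2]\lesssim r^{-d}$. Let $\nu':=1_{\{|y|>\eta r\}}\nu$. The expansion
$p_t=e^{-t\|\nu'\|}\sum_{j\ge0}(t^j/j!)\,q_t*\nu'^{*j}$ shows that $p_t\le q_t+t\,p_t*\nu'$. Thus
\begin{equation}\label{one-jump}
   p_t(x)\le C|x|^{-d}+t\int_{|y|>\eta|x|}p_t(x-y)\,\nu(dy),\qquad t\le\Phi(x).
\end{equation}

\emph{Step 2: A linear inequality.} Let $0<\theta<1$, $\delta>0$ and $G_\delta:=\int_\delta^\infty p_t\,dt$. This function is bounded.
By (\ref{heat}), $\int_{\theta\Phi(x)}^\infty p_t(x)\,dt\le C_\theta g(x)$. Moreover, for all $z$,
\[
   \int_{\delta<t<\theta\Phi(x)}t\,p_t(z)\,dt\le\theta\min\{\Phi(x),\Phi(z)\}\,G_\delta(z)+C_\theta\,k(z,2\nr x).
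\]
Indeed, the first term accounts for $t\le\theta\Phi(z)$. For $s=2^j\nr z<\nr x$, $j\ge0$, the interval $[\theta\Phi(s),\theta\Phi(2s)]$ contributes at most
$C_\theta\Phi(s)g(s)$. Using (\ref{one-jump}) and (\ref{k-w}), we obtain
\begin{equation}\label{linear}
   G_\delta\le C_\theta(g+w)+\theta\J G_\delta ,
\end{equation}
with $C_\theta$ independent of $\delta$ (at $0\in\zd$ this is trivial). We take $\theta$ so small that $\theta\J1\le1/2$. Iterating (\ref{linear}) and then letting
$\delta\to0$, we get
\begin{equation}\label{series}
   G\le C_\theta\sum\nolimits_{j\ge0}\theta^j\J^j(g+w).
\end{equation}

\emph{Step 3: Summing the series.} Let $[u]$ be the infimum of $\|\mu\|$ over all measures $\mu$ with $u\le g*\mu$ almost everywhere. This functional is
countably subadditive. It is finite on $\M$, since $g=g*\delta_0$.

Let $x,y,v\in E$ with $|y|>\eta\nr x$, and put $z:=x-y$. If $\nr{z-v}\ge\nr z/2$, then $g(z-v)\lesssim g(z)$. Otherwise $|z|/2<|v|<3|z|/2$.
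In that case $\Phi(z)\lesssim\Phi(|v|)$, and $|y|>\eta|v|/3$ because $|z|\le2|y|/\eta$. Therefore
\[
   \J(g*\delta_v)\lesssim\J g+g*\mu_v,\qquad\mbox{ where }\ \mu_v:=\Phi(|v|)\,\delta_v*(1_{\{|y|>\eta|v|/3\}}\nu)
\]
for $v\ne0$, and $\mu_0:=0$. By (\ref{tail}), $\|\mu_v\|\lesssim1$. Since $[\J g]<\infty$, integration in $v$ gives a constant $C_1$ such that
\[
   [\J u]\le C_1[u]\qquad\mbox{ for all }u\ge0 .
\]
Together with $\J g\in\M$, this implies that $\J(\M)\subset\M$. So the partial sums in (\ref{series}) belong to $\M$. If we also require $\theta C_1\le1/2$,
the value of $[\,\cdot\,]$ on the remainders tends to $0$. Thus $G\in\M$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{sec-explicit}

Suppose first that (S), (P) and (J) hold. By Lemmas \ref{lower}, \ref{J-M} and \ref{upper}, we have $g\lesssim G$ and $G\in\M$.
So there are a constant $C$ and a measure $\mu$ such that
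\[
   G\le Cg+G*\mu\und\|\mu\|\le1/4 .
\]
On $D:=\{G>2Cg\}$ we have $G\le2\,G*\mu$. By parts 3 and 4 of Lemma \ref{sojourn}, the set $N:=D'$ satisfies $R_1^N(0)\le1/2$, and $U\lesssim\tilde U$
outside $N$. In particular, $N$ is avoidable and (if $E=\reald$) thin at $0$ for $\X$. Moreover, $\tilde U\lesssim U$ on $E$.

By Lemma \ref{comparison} and (\ref{cap}), $\kap\approx\tkap$. So Proposition \ref{suff} shows that the unavoidable sets coincide. If $E=\reald$,
the fine topologies coincide by Remark~\ref{polar} and Proposition \ref{fine-prop}.

To prove the converse, \emph{we assume from now on that $\X$ and $\Y$ have the same unavoidable sets}. If $E=\reald$, then Theorem \ref{main} and
Remark \ref{polar} show that Theorem~\ref{fine} is applicable. We say that a statement holds \emph{for extreme $r$} if it holds for all sufficiently
large $r$ and, in case $E=\reald$ and the fine topologies coincide, also for all sufficiently small $r$.

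\begin{lemma}\label{window}
There is $c_0>0$ such that, for every $\delta>0$, there is $M>1$ with the following property. For extreme $r$, the density $H_r$ of
$\int_{\Phi(r)/M}^{M\Phi(r)}P^0[X_t\in\cdot\,]\,dt$ satisfies
\[
   |B_r\cap\{H_r<c_0g(r)\}|\le\delta|B_r| .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{iso}
   V1_L\lesssim\Phi(r)\qquad\mbox{ if }|L|\le r^d,
\end{equation}
for all $r\ge1$, and for all $r>0$ if $E=\reald$ and the fine topologies coincide. We may assume that $L$ is bounded. Let $N$ be as in Theorem \ref{main} and
choose $R$ with $Q^{N\setminus B_R}(0)\le1/2$. By (\ref{key}) and (\ref{elem}),
\[
   V1_L(x)\le V1_{L\cap B(x,R)}(x)+C\Phi(r)+\tfrac12\sup V1_L .
\]
For $r\ge1$, the first term on the right is at most $U(B_R)\lesssim\Phi(r)$. If the fine topologies coincide, then Lemma \ref{comparison} applies with some
$\rho>0$, by Theorem \ref{fine}. Covering $B(x,R)$ by a fixed number of balls of radius $\rho/3$, we see that this term is at most a multiple of
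$\sup\tilde V1_L\lesssim\Phi(r)$. So (\ref{iso}) holds.

Let $\ve>0$, $u:=V1_{B_r}$ and $L:=\{u>\ve\Phi(r)\}$. Suppose that $|L|>(Kr)^d$ for some $K\ge1$. Then $L$ contains a bounded open set $O$ with
$(Kr)^d/2\le|O|\le(Kr)^d$. By (\ref{iso}) and (\ref{cap}),
\[
   \frac1{g(Kr)}\lesssim\frac{|O|}{\sup V1_O}\le\kap O\le\frac{|B_r|}{\ve\Phi(r)}\lesssim\frac1{\ve g(r)}\,.
\]
By (\ref{scaling}), this is impossible for some large $K=K(\ve)$. For this $K$, we thus have $U(L)\lesssim\Phi(Kr)$. The function
$t\mapsto E^0[u(X_t)]=\int_t^\infty P^0[X_s\in B_r]\,ds$ is decreasing. So, for $T:=M\Phi(r)$,
\[
   \int_T^\infty P^0[X_s\in B_r]\,ds\le\frac1T\int_0^TE^0[u(X_t)]\,dt\le\ve\Phi(r)+\frac{U(L)\sup u}T\le2\ve\Phi(r),
\]
provided $M=M(\ve)\ge1/\ve$ is large enough. Hence
\begin{equation}\label{G-H}
   \int_{B_r}(G-H_r)\,dx\le3\ve\Phi(r)=3\ve\,r^dg(r).
\end{equation}

Finally, (\ref{key}) for $\Y$ and $f=1_{B_r}$ shows that $|A\cap B_r|\lesssim\tilde Q^A(0)\,|B_r|$ for every set $A$. We apply this to the part of the
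exceptional set in Theorem \ref{main} outside a large ball, and to the part of the exceptional set in Theorem \ref{fine} inside a small ball.
By Lemma \ref{zero-one}, there is $c_0>0$, independent of $\delta$, such that $|B_r\cap\{G<2c_0g(r)\}|\le\delta|B_r|/2$ for extreme $r$.
Now the lemma follows from (\ref{G-H}) with small $\ve$ and Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{h-bound}
For extreme $r$, we have $h(r)\lesssim1/\Phi(r)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the standard normal law on $\reald$. By Lemma \ref{window} with $\delta=1/2$,
\[
   1\lesssim\frac1{\Phi(r)}\int_0^\infty e^{-t/\Phi(r)}E^0\bigl[e^{-|X_t|^2/(2r^2)}\bigr]\,dt=\int\frac{\Gamma(d\xi)}{1+\Phi(r)\psi(\xi/r)}\,.
\]
Since $\re\psi\ge0$, the last integrand is bounded in modulus by $1$ and by $1/(\Phi(r)|\psi(\xi/r)|)$. So there is $M'$ such that, for extreme $r$,
the inequality $|\psi(\xi/r)|\le M'/\Phi(r)$ holds on a subset of $\{|\xi|\le M'\}$ of measure at least $1/M'$. Apply Lemma \ref{pruitt}.
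\end{proof}

Now suppose that statement (a) of Theorem \ref{explicit} holds.

\begin{proof}[Proof of {\rm(S)}]
Let $s:=1/|\xi|$ be extreme. By Lemma \ref{h-bound}, $|\psi(\xi)|\lesssim1/\Phi(s)$. To estimate $\re\psi(\xi)$ from below, we may assume that
$\beta:=-\operatorname{Im}\psi(\xi)\ge0$, replacing $\xi$ by $-\xi$ if necessary. Let $0<\ve<1$, $r:=\ve s$ and
\[
   D:=\{x\in B_r\colon\xi\cdot x\le-\ve/2\}.
\]
There is $\delta>0$, depending only on $d$, such that $|D|\ge2\delta|B_r|$ for extreme $r$. Let $M$ be given by Lemma \ref{window} for this $\delta$, and
$T:=M\Phi(r)$. By (\ref{scaling}), $\beta T\lesssim M\ve^a$. We fix $\ve$ so small that $\beta T\le1$.

If $t\le T$ and $X_t\in D$, then $-2\le\xi\cdot X_t-\beta t\le-\ve/2$. Hence
\[
   (1-\cos(\ve/2))\,P^0[X_t\in D]\le E^0[1-\cos(\xi\cdot X_t-\beta t)]=1-e^{-t\re\psi(\xi)}\le T\re\psi(\xi).
\]
Integrating over $[0,T]$, we obtain $\Phi(r)\lesssim\int_DH_r\,dx\lesssim T^2\re\psi(\xi)$. Thus $\re\psi(\xi)\gtrsim1/\Phi(s)$ for extreme $s$.

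The remaining $\xi$ lie in a compact subset of $\hat E\setminus\{0\}$, so it suffices to note that $\re\psi$ has no zeros there. On $\zd$ this holds because
the steps generate $\zd$. On $\reald$ the zeros form a group, which is bounded by what we have just shown.
\end{proof}

\begin{proof}[Proof of {\rm(P)}]
By (S), the densities $p_t$ exist. Lemma \ref{window} with $\delta=1/4$ and the identity $p_s*p_t=p_{s+t}$ yield, for extreme $r$,
\[
   g(r)^2r^d\lesssim\int H_r(x)H_r(-x)\,dx\le M\Phi(r)\int_{\Phi(r)/M}^\infty p_t(0)\,dt .
\]
We replace $r$ by $Kr$, where $K$ is a constant such that $\Phi(Kr)\ge M\Phi(r)$. This gives (P) for extreme $r$, and then for all $r>r_0$ by monotonicity.
\end{proof}

\begin{proof}[Proof of {\rm(J)}]
By Lemma \ref{lower}, $w\lesssim G$. Let $\kappa$ be large. By Theorem \ref{main}, the set $\{w>\kappa g\}$ is contained, up to a null set, in a set which is
avoidable for $\Y$. If $E=\reald$, then by Theorem \ref{fine} it is also contained, up to a null set, in a set which is thin at $0$ for $\Y$.
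Null sets do not affect $\tilde Q^O$, and $\tilde R_1^O=\tilde Q^O$ for open sets $O$. Since $\{w>\kappa g\}$ is open, (J) follows from Lemma \ref{zero-one}.
\end{proof}

\section{Proof of Corollary \ref{brown}}\label{sec-brown}

Let $\Y$ be Brownian motion or simple random walk. Then $\tilde G\approx g$ with $\Phi(r)=r^2$.

Suppose that $\X$ has mean zero and finite variance and, if $E=\reald$, that $\Sigma$ is nondegenerate. Then (S) holds. By dominated convergence,
$t^{d/2}p_t(0)$ has a strictly positive limit as $t\to\infty$ and, if $E=\reald$, also as $t\to0$. This gives (P).

Let $f$ be the sum of the functions $f_n$ in (\ref{w-v}), where (J) was not used. Then
\[
   \int f\,dx\lesssim\sum\nolimits_n4^n\|\nu_n\|\lesssim\int|y|^2\,\nu(dy)<\infty\und w\lesssim g+g*f .
\]
So, for large $\kappa$, we have $\tilde G\le(C/\kappa)\,\tilde G*f$ on the open set $O:=\{w>\kappa g\}$, with $C$ independent of $\kappa$.
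By Lemma \ref{sojourn},4, $\tilde R_1^O(0)<1$ if $\kappa$ is large enough. Hence (J) holds, and Theorem \ref{explicit} applies.

Conversely, suppose that $\X$ and $\Y$ have the same unavoidable sets. By Lemma~\ref{h-bound}, $h(r)\lesssim r^{-2}$ for large $r$.
Therefore $\int|y|^2\,\nu(dy)<\infty$ and $E^0[X_1]=\lim_{r\to\infty}\gamma_r=0$.

Finally, let $E=\reald$ and assume that $\Sigma e=0$ for some unit vector $e$. For $\ve,r\in(0,1)$, consider the convex set
\[
   L:=\{x\in B_r\colon|x\cdot e|<\ve r\}.
\]
As $r\to0$, the law of $X_{tr^2}/r$ under $P^0$ tends to the centered normal law with covariance $t\Sigma$, which lives on $e^\perp$.
By Fatou's lemma, there is $c>0$, independent of $\ve$, such that $U(L)\ge cr^2$ for $r\le r(\ve)$. Moreover, $V1_{2L}\ge U(L)$ on $L$.
So (\ref{cap}) and (\ref{elem}) give
\[
   \kap L\le\frac{|2L|}{U(L)}\lesssim\ve\,r^{d-2},\qquad\tkap L\ge\frac{|L|}{\sup\tilde V1_L}\gtrsim|L|^{1-2/d}\approx\ve^{1-2/d}r^{d-2}.
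\]
For small $\ve$, this contradicts Theorem \ref{main}. Thus $\Sigma$ is nondegenerate.\qed

\begin{thebibliography}{99}
\small

\bibitem{AB} H.~Aikawa and A.\,A.~Borichev, Quasiadditivity and measure property of capacity and the tangential boundary behavior of
harmonic functions, \emph{Trans. Amer. Math. Soc.} 348 (1996).

\bibitem{BC} A.~Bendikov and W.~Cygan, Alpha-stable random walk has massive thorns, arXiv:1307.4947.

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, Martin capacity for Markov chains, \emph{Ann. Probab.} 23 (1995).

\bibitem{BG} R.\,M.~Blumenthal and R.\,K.~Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{BS} K.~Bogdan and P.~Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian,
\emph{Studia Math.} 181 (2007).

\bibitem{COO} T.~Carroll, J.~O'Donovan and J.~Ortega-Cerd\`a, On Lundh's percolation diffusion, \emph{Stochastic Process. Appl.} 122 (2012).

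\bibitem{CO} T.~Carroll and J.~Ortega-Cerd\`a, Configurations of balls in Euclidean space that Brownian motion cannot avoid,
\emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007).

\bibitem{CD} G.~Choquet and J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960).

\bibitem{GG} S.\,J.~Gardiner and M.~Ghergu, Champagne subregions of the unit ball with unavoidable bubbles,
\emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).

\bibitem{H1} W.~Hansen, Unavoidable collections of balls for processes with isotropic unimodal Green function, arXiv preprint, March 2014.

\bibitem{H2} W.~Hansen, Liouville property, Wiener's test and unavoidable sets for Hunt processes, arXiv:1409.7532.

\bibitem{IM} K.~It\^o and H.\,P.~McKean, Potentials and the random walk, \emph{Illinois J. Math.} 4 (1960).

\bibitem{K1} M.~Kanda, Regular points and Green functions in Markov processes, \emph{J. Math. Soc. Japan} 19 (1967).

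\bibitem{K2} M.~Kanda, A remark on certain symmetric stable processes, \emph{Hiroshima Math. J.} 4 (1974).

\bibitem{LSW} W.~Littman, G.~Stampacchia and H.\,F.~Weinberger, Regular points for elliptic equations with discontinuous coefficients,
\emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{MV} A.~Mimica and Z.~Vondra\v cek, Unavoidable collections of balls for isotropic L\'evy processes,
\emph{Stochastic Process. Appl.} 124 (2014).

\bibitem{PS} S.\,C.~Port and C.\,J.~Stone, Infinitely divisible processes and their potential theory I, \emph{Ann. Inst. Fourier} 21 (1971).

\bibitem{Pr} W.\,E.~Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981).

\bibitem{RSV} M.~Rao, R.~Song and Z.~Vondra\v cek, Green function estimates and Harnack inequality for subordinate Brownian motions,
\emph{Potential Anal.} 25 (2006).

\bibitem{Sa} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

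\bibitem{Sp} F.~Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\bibitem{St} D.\,W.~Stroock, The Kac approach to potential theory I, \emph{J. Math. Mech.} 16 (1967).

\bibitem{U} K.~Uchiyama, Wiener's test for random walks with mean zero and finite variance, \emph{Ann. Probab.} 26 (1998).

\end{thebibliography}

\end{document}
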